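\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\und}[1]{\underline{#1}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sym}{Sym}

\begin{document}
\title{On infinite abelian Schur groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is Schur if all Schur rings over it, with finite basic sets, come from
permutation groups. We classify the finitely generated abelian Schur groups of
torsion-free rank $r\ge 2$: the torsion subgroup must be cyclic of prime power
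order, or of order twice an odd prime with $r=2$. We also extend the Leung--Man
theorem to the groups $\Z^r\times\Z_{p^k}$. In particular, all Schur rings over
$\Z\times\Z_p$ are traditional for every prime~$p$.
\end{abstract}

\maketitle

\section{Introduction}

A group $G$ is said to be a \emph{Schur group} if the basic sets of each S-ring
over $G$ are the orbits of a point stabilizer in some permutation group
containing the translations of $G$ (the definitions are in Section~\ref{s:back}).
The problem of finding all Schur groups is due to P\"oschel~\cite{Poe}. For finite
abelian groups it is now solved. The cyclic groups were treated in~\cite{EKP},
the remaining candidates were listed in~\cite{EKP2}, the $2$-groups were finished
by Muzychuk and Ponomarenko~\cite{MP}, and the last families were settled by
Ryabov~\cite{R1,R2}.

S-rings over infinite groups were introduced in~\cite{B+}, and P\"oschel's
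problem makes sense for them without change. We solve it for finitely generated
abelian groups of torsion-free rank at least two.

\begin{theorem}\label{t:main}
Let $T$ be a finite abelian group and $r\ge 2$. Then $\Z^r\times T$ is a Schur
group if and only if $T$ is cyclic and either $|T|$ is a prime power (possibly
$1$), or $r=2$ and $|T|=2p$ for an odd prime~$p$.
\end{theorem}

By the theorem of Leung and Man~\cite{LM1,LM2}, an S-ring of rank greater than
two over a finite cyclic group is cyclotomic, a tensor product, or a generalized
wreath product. Such S-rings are called \emph{traditional}, and the work on
infinite groups has centred on the question of which groups have only traditional
S-rings. This is known for torsion-free locally cyclic groups and
$\Z\times\Z_2$~\cite{B+}, for $\Z\times\Z_3$~\cite{CH}, and for $\Z\times\Z_p$
when $p$ is a Fermat prime or a safe prime~\cite{BM}. The group $\Z\times\Z$ was
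studied in~\cite{CHW} under an additional assumption. The next theorem covers all
primes, all exponents and all ranks.

\begin{theorem}\label{t:LM}
Let $\cA$ be an S-ring over a group $G=\Z^r\times T$, where $T$ is a cyclic
$p$-group. Then one of the following statements holds:
\begin{enumerate}
\item $\cA$ is cyclotomic,
\item $G=T\times W$ and $\cA=\cA_T\otimes\cA_W$, where $\cA_T$ has rank $2$ and
$\cA_W$ is cyclotomic,
\item $\cA$ is a proper generalized wreath product.
\end{enumerate}
\end{theorem}

All these S-rings turn out to be schurian (Theorem~\ref{t:pk}). This has a
consequence for groups that need not be finitely generated.

\begin{corollary}\label{c:loc}
An abelian group is Schur whenever its torsion subgroup is a locally cyclic
$p$-group.
\end{corollary}

We do not obtain a classification in rank one. There our results show only that
$\Z\times\Z_{p^k}$ and $\Z\times\Z_{2p}$ are Schur.

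The plan of the proof is taken from the treatment of $\Z_2\times\Z_{2^n}$
in~\cite{MP}. Schur's theorems on multipliers are used to determine the S-ring on
the subgroup generated by the basic sets with trivial radical. Outside this
subgroup one has a generalized wreath product, and schurity is carried across a
section on which the automorphisms are rigid. In an infinite group no power map
$x\mapsto x^m$, $m>1$, fixes a basic set of elements of infinite order, so the
multipliers do not supply the required automorphisms. We use them to produce
power sums, and obtain the automorphisms as a Galois group. For finite cyclic
groups, the passage to a field goes back to Leung and Man. Our non-schurian
examples with cyclic torsion follow the idea of Evdokimov and
Ponomarenko~\cite{EP1} to glue S-rings whose automorphism groups are incompatible
on a common section.

Sections~\ref{s:back} and~\ref{s:cyc} contain general facts.
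Theorem~\ref{t:LM} is proved in Sections~\ref{s:gal}--\ref{s:comp}, and schurity
is established in Sections~\ref{s:pk} and~\ref{s:2p}. The non-schurian S-rings
are constructed in Section~\ref{s:non}, and the proofs are completed in
Section~\ref{s:end}.

\medskip
{\bf Notation.}
Unless stated otherwise, $G$ is a finitely generated abelian group written
multiplicatively, $e$ is its identity, $T$ is its torsion subgroup, and $n=|T|$.

We put $G^\#=G\setminus\{e\}$ and $G^m=\{x^m:\ x\in G\}$.

For a finite set $X\subseteq G$, we put $\und X=\sum_{x\in X}x$,
$X^{(m)}=\{x^m:\ x\in X\}$ and $\rad(X)=\{g\in G:\ gX=X\}$. The set $X$ is
\emph{$H$-periodic} if $H\le\rad(X)$.

For a finite subgroup $H$, we put $\eps_H=\und H/|H|$.

If $T$ is cyclic and $p$ divides $n$, then $P$ is the subgroup of order $p$.

The orbit of $x$ under a group $K$ is denoted by $x^K$. For $f\in\sym(G)$ and
$x\in G$, the permutation $f_x$ is defined by $f_x(u)=f(x)^{-1}f(xu)$.

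\section{A background on S-rings}\label{s:back}

An \emph{S-ring} over $G$ is a subalgebra $\cA$ of $\Q G$ spanned by the elements
$\und X$, $X\in\cS(\cA)$, where $\cS(\cA)$ is a partition of $G$ into
\emph{finite} sets which contains $\{e\}$ and is closed under inversion. Its
classes are the \emph{basic sets}, and their number is the \emph{rank}. Unions of
basic sets are \emph{$\cA$-sets}, and subgroups among them are
\emph{$\cA$-groups}. If $\cS(\cA)$ consists of the orbits of a finite group
$K\le\aut(G)$, then $\cA$ is \emph{cyclotomic} and is denoted by $\cyc(K,G)$.

The following standard facts are proved as for finite groups; see~\cite{B+,Wie}.
Applying a function that fixes $0$ to the coefficients of an element of $\cA$
gives an element of $\cA$. Products of $\cA$-sets are $\cA$-sets. The subgroup
generated by an $\cA$-set and the radical of a basic set are $\cA$-groups. If $L$
is a finite $\cA$-group and $X\in\cS(\cA)$, then $|X\cap xL|$ does not depend on
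$x\in X$. For any $\cA$-group $U\ge L$, the images of the basic sets contained in
$U$ are the basic sets of an S-ring $\cA_{U/L}$ over $U/L$. In particular, every
basic set contained in $XL$ maps onto $XL/L$.

Let $\grp{\cdot,\cdot}$ be the scalar product on $\Q G$ for which $G$ is
orthonormal, and let $\pi$ be the orthogonal projection onto $\cA$, that is,
averaging over the basic sets. Both $\cA$ and $\cA^\perp$ are $\cA$-modules.
Hence
\begin{equation}\label{e:pi}
\pi(ab)=a\,\pi(b),\qquad a\in\cA,\ b\in\Q G.
\end{equation}

The next lemma contains Schur's two theorems on multipliers. In statement~(3) we
put $X^*=\{x\in X:\ xP\not\subseteq X\}$.

\begin{lemma}\label{l:schur}
Let $q$ be a prime and let $a=\sum a_xx\in\cA$ have integer coefficients. Then the
elements $y$ such that $q$ does not divide $\sum_{x^q=y}a_x$ form an $\cA$-set.
Moreover, for $X\in\cS(\cA)$,
\begin{enumerate}
\item $X^{(m)}$ is an $\cA$-set for every $m\ge1$ coprime to $n$,
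\item $T$ is an $\cA$-group,
\item if $T$ is cyclic and $p\mid n$, then $X^{[p]}:=(X^*)^{(p)}$ is an $\cA$-set.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion holds because $a^q\equiv\sum a_xx^q\pmod q$. It implies (1)
and~(3). Suppose that $X$ meets $T$, and put $m=n+1$. Then $X^{(m)}$ meets $X$ and
has the same cardinality, so $X^{(m)}=X$. Thus $X\subseteq T$.
\end{proof}

Let $L\le U\le G$ with $L$ finite. Let $\cA_1$ and $\cA_2$ be S-rings over $U$ and
$G/L$ for which $L$ is an $\cA_1$-group, $U/L$ is an $\cA_2$-group, and
$(\cA_1)_{U/L}=(\cA_2)_{U/L}$. Take the basic sets of $\cA_1$ together with the
preimages of the basic sets of $\cA_2$ outside $U/L$. They span an S-ring, since
their span is the sum of $\cA_1$ and a copy of $\cA_2$ in $\eps_L\Q G$ that
contains $\eps_L\cA_1$. It is called the \emph{generalized wreath product} of
$\cA_1$ and $\cA_2$ over $U/L$, and it is \emph{proper} if $L\ne e$ and $U\ne G$.

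The group $\aut(\cA)$ consists of all $f\in\sym(G)$ such that $f(x)f(y)^{-1}$ and
$xy^{-1}$ lie in the same basic set for all $x,y$. If $f\in\aut(\cA)$, then each
$f_x$ belongs to the stabilizer $\aut(\cA)_e$. This stabilizer acts on every
section $U/L$ as above by automorphisms of $\cA_{U/L}$. A group
$\Gamma\le\aut(\cA)$ \emph{realizes} $\cA$ if it contains the translations and the
orbits of $\Gamma_e$ are the basic sets. The S-ring is \emph{schurian} if such a
group exists, and $G$ is a \emph{Schur group} if all S-rings over $G$ are
schurian. The following lemma is a form of the criterion
in~\cite[Corollary~5.7]{EP2}.

\begin{lemma}\label{l:lift}
Let $\cA$ be a generalized wreath product over $U/L$. Let $\Delta$ and $\bar\Gamma$
realize $\cA_U$ and $\cA_{G/L}$, and suppose that $\Delta_e$ and $\bar\Gamma_e$
induce the same group on $U/L$. Then $\cA$ is realized by a group $\Gamma$ such
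that $\Gamma_e$ induces $\Delta_e$ on~$U$.
\end{lemma}
\begin{proof}
Let $\Gamma$ consist of all $g\in\sym(G)$ that induce an element of $\bar\Gamma$ on
$G/L$ and satisfy $g_x|_U\in\Delta_e$ for all $x$. This is a group containing the
translations. It lies in $\aut(\cA)$, because the basic sets outside $U$ are
$L$-periodic.

Let $\bar g\in\bar\Gamma$. For each coset of $U$ choose a representative $x$, a
point $x'\in\bar g(xL)$, and an element $h\in\Delta_e$ that acts on $U/L$ as
$\bar g_{xL}$ does. The formula $g(xu)=x'h(u)$ then defines an element of
$\Gamma$. These choices are arbitrary and independent for different cosets. Hence
every element of $\Delta_e$ extends to an element of $\Gamma_e$, and $\Gamma_e$ is
transitive on each basic set outside $U$.
\end{proof}

\section{Cyclotomic S-rings}\label{s:cyc}

In this section $K$ is a finite subgroup of $\aut(G)$, and $K^\circ$ is the kernel
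of its action on $G/T$. An element $x$ and its coset $xT$ are \emph{generic} if
the stabilizer of $xT$ in $K$ is $K^\circ$. In this case
$x^K\cap xT=x^{K^\circ}$. The group $K^\circ$ fixes $G^n$ pointwise.

A lattice is not covered by finitely many cosets of subgroups of infinite index.
So for any finite sets $F,D\subseteq G$ there is $y\in G^n$ such that
\begin{equation}\label{e:gen}
\text{all elements of $yF$ are generic, and $\sigma(y)y^{-1}\notin D$ for
$\sigma\in K\setminus K^\circ$.}
\end{equation}
In particular, the generic elements generate $G$.

\begin{lemma}\label{l:generic}
Let $\cA$ be an S-ring over $G$ such that $x^K\in\cS(\cA)$ for all generic~$x$.
Then $\cA=\cyc(K,G)$.
\end{lemma}
\begin{proof}
Let $x\in X\in\cS(\cA)$, and let $B$ be a finite $K$-invariant set containing $X$.
Choose $y$ as in \eqref{e:gen} for $F=\{e,x\}$ and $D=BB^{-1}$. Then $Y=y^K$ and
$Z=(xy)^K$ are basic sets. Suppose that $\sigma(xy)\sigma'(y)^{-1}\in B$, and put
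$\tau=\sigma^{-1}\sigma'$. Then $\tau(y)y^{-1}\in D$, so $\tau\in K^\circ$, and
\[
\sigma(xy)\sigma'(y)^{-1}=\sigma(x).
\]
The $\cA$-set $ZY^{-1}$ contains $x$ and hence $X$. Therefore $X\subseteq x^K$.
The $\cA$-set $XY$ contains $Z$. So for every $\sigma$ there is $\sigma'$ with
$\sigma(xy)\sigma'(y)^{-1}\in X$, and hence $x^K\subseteq X$.
\end{proof}

For torsion-free $G$, the next lemma also follows from the known description of
automorphisms of Cayley graphs of lattices; see~\cite{MMV}.

\begin{lemma}\label{l:normal}
If $|K^\circ|\le 2$, then $\aut(\cyc(K,G))_e=K$.
\end{lemma}
\begin{proof}
Let $f$ belong to the left-hand side. On the lattice $G/T$ it preserves a
$K$-invariant Euclidean distance and fixes the origin, so it is linear. It agrees
at each point of $G/T$ with some element of $K$, hence with one element of $K$
everywhere. Thus we may assume that $\delta(x):=f(x)x^{-1}\in T$ for all $x$.

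Let $K^\circ=\grp\sigma$, and consider the homomorphism
$\varphi(x)=\sigma(x)x^{-1}$. Then
\begin{equation}\label{e:delta}
\delta(x)\delta(y)^{-1}\in\{e,\varphi(xy^{-1})\}
\end{equation}
whenever $xy^{-1}$ is generic. For arbitrary $x,y$ choose a generic $w\in G^n$
such that $xy^{-1}w$ is generic. Since $\varphi(w)=e$, we have
$\delta(xw)=\delta(x)$, and \eqref{e:delta} for the pair $xw,y$ gives
\eqref{e:delta} for $x,y$. In particular, $\delta(x)\in\{e,\varphi(x)\}$. If
$\delta(x)=\varphi(x)\ne e$ and $\delta(y)=e\ne\varphi(y)$, then \eqref{e:delta}
fails. So $\delta$ is trivial or equal to $\varphi$, and $f\in K^\circ$.
\end{proof}

A \emph{transvection} is an automorphism $x\mapsto x\varphi(x)$, where $\varphi$ is
a homomorphism from $G$ onto a subgroup $Q$ of prime order and $\varphi(Q)=e$. If
it belongs to $K$ and $\varphi(x)\ne e$, then $x^K$ is $Q$-periodic.

\begin{lemma}\label{l:K0}
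Let $T$ be cyclic of order $p^k>1$, or of order $2p$ with $p$ odd. Suppose that
$K$ contains no transvection.
\begin{enumerate}
\item If $p$ is odd, then $K^\circ$ acts faithfully on $P$. So it is cyclic of
order less than~$p$.
\item If $p=2$, then $|K^\circ|\le2$. If $|K^\circ|=2$, then $n\ge4$ and its
generator acts on $T$ as a multiplier $m\equiv-1\pmod 4$.
\item In a generic coset, the elements $x$ with $\rad(x^K)\ne e$ form a proper
subset, which is empty or a single coset of the subgroup of order $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma\in K^\circ$ and write $\sigma(x)=x\varphi(x)$. If $\sigma\neq1$ is
trivial on $T$, then $\sigma^i(x)=x\varphi(x)^i$, and some power of $\sigma$ is a
transvection. So $K^\circ$ is faithful on $T$. This proves (1) and~(2) for
$n\in\{p,2p\}$, including $n=4$.

In the other cases $n=p^k$ with $k\ge2$. Suppose that $\sigma$ acts on $T$ as the
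multiplier $m=1+p^{k-1}$. Then $\sigma^p=1$, so
$\varphi(x)^{1+m+\dots+m^{p-1}}=e$ for all $x$. This exponent is $p$ times a unit
modulo $n$. Hence $\varphi(G)=P$ and $\sigma$ is a transvection, a contradiction.
A subgroup of $\aut(T)$ that does not contain $1+p^{k-1}$ has order prime to $p$
if $p$ is odd. If $p=2$, it is trivial or generated by $-1$ or $-1+2^{k-1}$. This
proves (1) and~(2).

Let $x$ be generic and $\rad(x^K)\ne e$. For odd $n$ this is impossible, since
$|x^{K^\circ}|<p$. For even $n$ it means that some $\sigma\in K^\circ$ multiplies
$x$ by the involution $t$. If $n=2^k$, then the fixed points of $\sigma$ in $T$
are $e$ and $t$ by~(2), so only $x$ and $xt$ have this property in $xT$. If
$n=2p$ with $p$ odd, then every non-identity element of $K^\circ$ fixes exactly
one coset of $\grp t$ in $xT$. It is the same coset for all of them, because
$K^\circ$ is abelian. This proves~(3).
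\end{proof}

\section{S-rings over $\Z^r\times\Z_n$: the Galois group}\label{s:gal}

In Sections~\ref{s:gal}--\ref{s:2p} the group $T$ is cyclic and $\cA$ is an S-ring
over $G$. Fix an embedding $\omega:G\to\mathbb C^\times$ that takes a basis of a
complement of $T$ to algebraically independent numbers, and extend it linearly to
$\Q G$. Put
\[
\eps=\prod_Q(1-\eps_Q),
\]
where $Q$ runs over the subgroups of prime order. Then $\eps$ is a self-adjoint
idempotent, and $\omega(a)=0$ if and only if $\eps a=0$. For $V\le G$, the kernel
of $\omega$ on $\Q V$ is invariant under $\aut(V)$. So $\aut(V)$ acts faithfully on
the ring $\omega(\Q V)$ and on its field of fractions $F_V$.

\begin{theorem}\label{t:gal}
Let $V$ be generated by $T$ and all $x$ such that $\omega(\und{X\cap xT})\ne0$,
where $X$ is the basic set containing $x$. Then there is a finite group
$K\le\aut(V)$ such that $\omega(\cA)$ is the ring of $K$-invariants of
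$\omega(\Q V)$.
\end{theorem}
\begin{proof}
Let $E\subseteq F_V$ be the field of fractions of $\omega(\cA)$. Fix a basic set
$X$, and let $x_1T,\dots,x_hT$ be the cosets for which
$b_i:=\omega(\und{X\cap x_iT})\ne0$. The numbers $w_i=\omega(x_i)^n$ are pairwise
distinct. By Lemma~\ref{l:schur},
\[
s_j:=\sum_{i=1}^h b_iw_i^j=\omega\bigl(\und{X^{(1+nj)}}\bigr)\in E,\qquad j\ge0.
\]
The coefficients of $\prod_i(z-w_i)$ give a linear recurrence for the $s_j$. They
are determined by it, because the matrix $(s_{i+j})_{0\le i,j<h}$ is nonsingular
by the Vandermonde formula. So $\prod_i(z^n-w_i)\in E[z]$. The roots of this
polynomial form the set $\omega(x_1T\cup\dots\cup x_hT)$.

Thus $F_V$ is the splitting field over $E$ of finitely many polynomials whose
roots generate the group $\omega(V)$. Its Galois group $K$ therefore acts on $V$
by automorphisms. Clearly, $K$ fixes $\omega(\cA)$ pointwise.

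Conversely, let $b\in\omega(\Q V)$ be $K$-invariant. Then $b=\omega(u)/\omega(v)$
with $u,v\in\cA$, and $b=\omega(a)$ with $a\in\eps\Q G$. Hence $va=\eps u$. By
\eqref{e:pi} we get $v\pi(a)=u\pi(\eps)$, and so
\[
\omega(\pi(a))=b\,\omega(\pi(\eps)).
\]
Now $\grp{e,\eps\pi(\eps)}=\grp{\eps,\pi(\eps)}=\|\pi(\eps)\|^2>0$, because $e$
occurs in $\eps$ with a non-zero coefficient. So $\omega(\pi(\eps))$ is a non-zero
element of $\omega(\cA_T)$. The latter is a finite-dimensional domain, hence a
field. Therefore $b\in\omega(\cA)$.
\end{proof}

For $T=e$ the map $\omega$ is injective on $\Q G$ and $V=G$. This gives the base of
our induction.

\begin{corollary}\label{c:free}
If $T=e$, then $\cA$ is cyclotomic.
\end{corollary}

\begin{lemma}\label{l:unique}
Two finite subgroups of $\aut(G)$ with the same orbits are equal.
\end{lemma}
\begin{proof}
They have the same invariants in $\omega(\Q G)$, and so the same fixed field in
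$F_G$.
\end{proof}

\section{S-rings over $\Z^r\times\Z_n$: basic sets with trivial radical}\label{s:pure}

In this section and the next one, $n=p^k>1$, or $n=2p$ with $p$ odd. In the latter
case $t$ is the involution of $T$.

\begin{theorem}\label{t:pure}
Suppose that all subgroups of prime order are $\cA$-groups. Let $V$ be generated by
the basic sets with trivial radical. Then $\cA_V=\cyc(K,V)$ for a finite group $K$
containing no transvection.
\end{theorem}

We need one lemma. Call a finite set $X$ \emph{pure} if it contains no coset of a
non-trivial subgroup and, when $n=2p$ with $p$ odd, the numbers $|X\cap xP|$ and
$|X\cap xT|$ do not depend on $x\in X$. An orbit of a finite automorphism group is
pure if and only if its radical is trivial. Under the hypothesis of
Theorem~\ref{t:pure}, the same is true for a basic set.

\begin{lemma}\label{l:pure}
Let $X$ be pure. Then $\omega$ is injective on the span of $X$. If $\sigma$ is an
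automorphism of a subgroup containing $XT$ and
$\omega(\und{\sigma(X)})=\omega(\und X)$, then $\sigma(X)=X$. If $n=2p$ with $p$
odd, then $X\grp t$ contains no coset of $T$.
\end{lemma}
\begin{proof}
For $n=p^k$, the kernel of $\omega$ consists of the elements whose coefficients are
constant on the cosets of $P$, and both assertions follow.

Let $n=2p$ with $p$ odd. We have $X\cap Xt=\varnothing$. If
$xT\subseteq X\grp t$ with $x\in X$, then $p=|X\cap xT|$ equals $d$ or $2d$, where
$d=|X\cap xP|<p$. This is impossible. So the image of an element supported on
$X\cap xT$ has the form $\omega(x)\sum_{i=0}^{p-1}c_i\zeta^i$, where $\zeta$ is a
primitive $p$th root of unity, the $c_i$ are its coefficients up to sign, and some
$c_i$ is zero. Such a sum vanishes only if all $c_i$ are equal. This proves
injectivity.

On a coset of $T$, the sets $X$ and $\sigma(X)$ give two sequences $(c_i)$ with
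entries $0,\pm1$. Each has a zero entry, and they differ by a constant. If the
constant is not zero, then their supports are non-empty and complementary. But
these supports have the same size, whereas $p$ is odd. So $\sigma(X)=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pure}]
A basic set with non-trivial radical has zero image under $\omega$ on every coset
of $T$. So Theorem~\ref{t:gal} gives a group $K$ acting on $VT$. By
Lemma~\ref{l:pure}, every pure basic set is $K$-invariant. Hence $V$ is
$K$-invariant, and we replace $K$ by its restriction to $V$. Since the pure basic
sets generate $V$, the group $K$ contains no transvection. By the hypothesis
$\eps\in\cA$, and so Theorem~\ref{t:gal} shows that
\begin{equation}\label{e:inv}
\eps b\in\cA\quad\text{for every $K$-invariant } b\in\Q V.
\end{equation}

Let $O,O'$ be $K$-orbits in a pure basic set $X$, and put
$b=\und O/|O|-\und{O'}/|O'|$. By \eqref{e:inv}, the coefficients of $\eps b$ are
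constant on $X$. Hence $\|\eps b\|^2=\grp{\eps b,b}=0$, and $b=0$ by
Lemma~\ref{l:pure}. So each pure basic set is an orbit.

Conversely, let $O\subseteq V$ be a pure orbit, and let $X$ be a basic set meeting
$O$. The coefficients of $\eps\und O$ are constant on $O$, and they are non-zero
there since $\grp{\eps\und O,\und O}=\|\eps\und O\|^2>0$. By \eqref{e:inv} they
are also constant on $X$. So $\grp{\und O,\eps\und X}\ne0$. Thus $X$ is pure, and
$X=O$.

By Lemma~\ref{l:generic}, it remains to consider a generic $x\in V$ whose orbit $O$
is not pure. Put $T_1=T\cap V$. By Lemma~\ref{l:K0}(3), the set $OT_1$ is the union
of $O$ and at least one pure orbit, and $O$ meets each of its $T_1$-cosets in a
single coset of the subgroup of order $2$. If $O_1$ is one of these pure orbits,
then $OT_1=O_1T_1$ is an $\cA$-set. So $O$ is an $\cA$-set. A basic set inside $O$
is not pure, so it is a union of cosets of the subgroup of order $2$. It also maps
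onto $O_1T_1/T_1$. Hence it equals $O$.
\end{proof}

\section{S-rings over $\Z^r\times\Z_n$: a minimal $\cA$-group of composite
order}\label{s:comp}

Let $L$ be a minimal non-trivial $\cA$-subgroup of $T$, and let $U$ be generated by
the basic sets that are not $L$-periodic. Then $L\le U$, and $\cA$ is a generalized
wreath product over $U/L$.

\begin{theorem}\label{t:comp}
Suppose that $|L|$ is composite. Then $\cA_L$ has rank $2$, and $U=L\times W$ for a
torsion-free $\cA$-group $W$ such that $\cA_U=\cA_L\otimes\cA_W$.
\end{theorem}

The first assertion is Schur's theorem that a primitive S-ring over a cyclic group
of composite order has rank~$2$; see~\cite[\S25]{Wie}. Thus $L^\#$ is a basic set.
Note that $P\le L$. The proof of the rest is based on the following lemma.

\begin{lemma}\label{l:H}
The $\cA$-group $H$ generated by the sets $X^{[p]}$, $X\in\cS(\cA)$, meets $L$
trivially.
\end{lemma}
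\begin{proof}
Suppose not. Then $L\le H\le G^p$ by the minimality of $L$. This is impossible if
$n=2p$ with $p$ odd, because then $L=T$. So $n=p^k$.

Let $K$ be as in Theorem~\ref{t:gal}. For a basic set $X$, the set $X^*$ is pure
and $\omega(\und X)=\omega(\und{X^*})$. So $X^*$ is $K$-invariant by
Lemma~\ref{l:pure}. Let $V_0$ be generated by all sets $X^*$, and restrict $K$ to
$V_0$. Then $K$ contains no transvection, and $H=V_0^p$.

Let $O\subseteq V_0$ be a pure orbit. By Theorem~\ref{t:gal}, there is $a\in\cA$
such that the coefficients of $a-\und O$ are constant on the cosets of $P$. This
remains true when each coefficient of $a$ is replaced by its integer part. Since
$0<|O\cap xP|<p$ for $x\in O$, Lemma~\ref{l:schur} shows that $O^{(p)}$ is an
$\cA$-set.

As $L\le V_0^p$, there is $c\in V_0$ of order $p|L|\ge p^3$. Take a generic
$y\in V_0^n$. It is fixed by $K^\circ$, so $y^K$ is pure. The orbit $(yc)^K$ meets
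$yT$ in $yc^{K^\circ}$, and so it is pure by Lemma~\ref{l:K0}(1),(2). Therefore
$Y=(y^p)^K$ and $Z=(y^pc^p)^K$ are $\cA$-sets. Since $y^p$ is generic,
\[
ZY^{-1}\cap T=(c^p)^K.
\]
This $\cA$-set consists of generators of $L$, so it is a non-empty proper subset of
the basic set $L^\#$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:comp}]
Let $X$ be a basic set that is not $L$-periodic. Put $l=|L|$ and $d=|X\cap xL|$ for
$x\in X$. By the minimality of $L$, the set $X$ is not $P$-periodic, so
$X^*\ne\varnothing$. If $x,x'\in X^*$ and $x'\in xL$, then
$(x'x^{-1})^p\in H\cap L=e$, so $x'\in xP$. It follows that the residue $d_0$ of
$d$ modulo $p$ is not zero. Moreover, each $L$-coset meeting $X$ contains exactly
one $P$-coset that meets $X^*$, and it does so in $d_0$ points.

The number $|X\setminus Xg|$ is the same for all $g\in L^\#$, because $L^\#$ is a
basic set. Averaging it over $L^\#$ and over $P^\#$, we obtain
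\[
\frac{d(l-d)}{l-1}=\frac{d_0(p-d_0)}{p-1}.
\]
This equality is preserved under $d\mapsto l-d$, so let $d\le l/2$. If $d>p$, then
the left-hand side exceeds $p/2$ and the right-hand side does not. So $d=d_0$, and
the equality reduces to $(d-1)(l-p)=0$. Thus in general $d\in\{1,l-1\}$. Hence $X$
or $XL\setminus X$ is a basic set meeting each $L$-coset in at most one point.

Let $W$ be generated by all basic sets with the latter property. Then $U=LW$ and
$W^p\le H$. If $L\le W$, then $e\ne L^p\le H\cap L$, contrary to Lemma~\ref{l:H}.
So $W\cap L=e$, and $W$ is torsion-free since every non-trivial subgroup of $T$
meets $L$ non-trivially. Finally, let $Y\in\cS(\cA_W)$. A basic set inside $YL^\#$
is not $L$-periodic and does not lie in $W$, so it has $d=l-1$. Hence it equals
$YL^\#$, and $\cA_U=\cA_L\otimes\cA_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:LM}]
By Corollary~\ref{c:free}, we may assume that $T\ne e$. If $U\ne G$, then (3)
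holds. Let $U=G$. If $|L|=p$, then (1) holds by Theorem~\ref{t:pure}. Otherwise (2)
holds by Theorem~\ref{t:comp} and Corollary~\ref{c:free}.
\end{proof}

\section{S-rings over $\Z^r\times\Z_{p^k}$: schurity}\label{s:pk}

\begin{theorem}\label{t:pk}
For every prime $p$ and all $r,k\ge0$, the group $\Z^r\times\Z_{p^k}$ is Schur.
\end{theorem}

We begin with the case of a torsion-free section.

\begin{lemma}\label{l:freesec}
In Lemma~\ref{l:lift}, the condition on the induced groups holds automatically if
$U/L$ is torsion-free.
\end{lemma}
\begin{proof}
By Corollary~\ref{c:free} and Lemma~\ref{l:normal}, both induced groups are finite
subgroups of $\aut(U/L)$. They have the same orbits, so Lemma~\ref{l:unique}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pk}]
For $k=0$, use Corollary~\ref{c:free}. For $k>0$, let $L$ and $U$ be as in
Section~\ref{s:comp}. We prove by induction on $k$ that $\cA$ is realized by a
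group $\Gamma$ with the following property: if $|L|=p$, then $\Gamma_e$ induces on
$U$ a finite subgroup of $\aut(U)$. Let $\bar\Gamma$ be such a group for
$\cA_{G/L}$ (any realizing group if $L=T$), and put $S=U/L$.

If $|L|>p$, then $\cA_U$ is schurian and $S$ is torsion-free by
Theorem~\ref{t:comp} and Corollary~\ref{c:free}. So we are done by
Lemmas~\ref{l:lift} and~\ref{l:freesec}.

Let $|L|=p$. By Theorem~\ref{t:pure}, $\cA_U=\cyc(K,U)$, where $K$ contains no
transvection. Put $\Delta=U\rtimes K$. By Lemmas~\ref{l:lift} and~\ref{l:unique},
it suffices to show that $\bar\Gamma_e$ induces on $S$ a finite subgroup of
$\aut(S)$. If $S$ is torsion-free, or if $p=2$, this follows from
Lemmas~\ref{l:normal} and~\ref{l:K0}(2).

Suppose that $p$ is odd and $S$ has torsion. The subgroup of order $p$ in $S$ is
$K$-invariant, so it is the minimal $\cA_{G/L}$-subgroup of $T/L$. Since
$|K^\circ|<p$, the orbits of the generic elements of $S$ have trivial radical.
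These elements generate $S$. Hence $S$ lies in the group $\bar U$ defined for
$\cA_{G/L}$ as $U$ is for $\cA$. The required assertion now follows from the
induction hypothesis.
\end{proof}

\section{S-rings over $\Z^2\times\Z_{2p}$: schurity}\label{s:2p}

\begin{theorem}\label{t:2p}
If $r\le2$ and $p$ is an odd prime, then $\Z^r\times\Z_{2p}$ is Schur.
\end{theorem}

Suppose first that $\grp t$ and $P$ are not both $\cA$-groups, and let $L$ and $U$
be as in Section~\ref{s:comp}. If $L=T$, then $\cA_U$ is schurian and $U/L$ is
torsion-free by Theorem~\ref{t:comp}. Let $|L|=q$ be a prime. The group $U^q$ is
generated by the sets $X^{[q]}$, so it is an $\cA$-group. If $T\le U$, then
$U^q\cap T$ is the other subgroup of prime order, contrary to the assumption. So
$U\cap T=L$, and $\cA_U$ is schurian by Theorem~\ref{t:pk}. In both cases $\cA$ is
schurian by Theorem~\ref{t:pk} and Lemmas~\ref{l:lift} and~\ref{l:freesec}.

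From now on, $\grp t$ and $P$ are $\cA$-groups. Put
\[
\Lambda=G/T,\qquad G_2=G/P,\qquad G_p=G/\grp t.
\]
We identify $G$ with the set of pairs in $G_2\times G_p$ that lie over the same
element of $\Lambda$. Let $\cA_\Lambda=\cyc(K,\Lambda)$. Theorem~\ref{t:pure},
applied to $G_2$, $G_p$ and $G$, gives subgroups $U_2$, $U_p$, $V$ and groups
$K_2$, $K_p$, $K_V$. These subgroups are the full preimages of $K$-invariant
subgroups $\Lambda_2$, $\Lambda_p$, $\Lambda_V$ of $\Lambda$. By
Lemma~\ref{l:unique}, each of $K_2,K_p,K_V$ induces on its subgroup of $\Lambda$
the same group as $K$ does. We put
\[
M=\Lambda_2\cap\Lambda_p,\qquad N=\Lambda_2\cap\Lambda_V,
\]
and write $\wt J$ for the preimage in $G_2$ of a subgroup $J\le\Lambda$.

\begin{lemma}\label{l:supp}
A basic set lying over $\lambda\in\Lambda$ is $P$-periodic if and only if
$\lambda\notin\Lambda_p$. Consequently $\Lambda_V\le\Lambda_p$, and the basic sets
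over $\Lambda_p\setminus\Lambda_V$ are $\grp t$-periodic.
\end{lemma}
\begin{proof}
Suppose that an orbit of $K_p$ contains a coset $xP$. Then $x\notin P$, and the
stabilizer of $xP$ contains an element of order $p$. By Lemma~\ref{l:K0}(1), it
induces on $\Lambda_p$ an automorphism of odd order $p$ with a non-trivial fixed
point. This is impossible in rank at most $2$. So no basic set over $\Lambda_p$ is
$P$-periodic. If $X$ lies outside $\Lambda_p$, then $X\grp t$ is $T$-periodic. By
Lemma~\ref{l:pure}, $X$ is not pure, and in either case it follows that $X$ is
$P$-periodic.
\end{proof}

Let $J$ be a $K$-invariant subgroup of $\Lambda_2$ or $\Lambda_V$. Then
$\cA_{\wt J}=\cyc(K',\wt J)$, where $K'$ is induced by $K_2$ or $K_V$. The
non-identity elements of $(K')^\circ$ are transvections. An element of $K'$ that
fixes $\lambda^2\in J^2$ also fixes $\lambda$, and so fixes both points over
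$\lambda^2$. Together with \eqref{e:gen}, this gives two facts.
\begin{enumerate}
\item[(a)] The basic sets of $\cA_{\wt J}$ over $J^2$ are not $\grp t$-periodic.
\item[(b)] The basic sets of $\cA_{\wt J}$ that are not $\grp t$-periodic generate
the group of fixed points of $(K')^\circ$.
\end{enumerate}
By (a) and Lemma~\ref{l:supp}, we have $\Lambda_V^2\le N$ and $M^2\le N$. So
$\Lambda_V$, $M$ and $N$ have the same rank $\rho$.

The groups $K_2$ and $K_V$ contain no transvections, so they act faithfully on
$\Lambda_2$ and $V/\grp t$, respectively. By Lemma~\ref{l:unique}, $K_V$ and $K_p$
induce the same group on $V/\grp t$. Thus each $\sigma\in K$ determines an element
$\sigma_2\in K_2$, and each $\kappa\in K_p$ determines an element
$\kappa_V\in K_V$. Call the pair $(\sigma,\kappa)$ \emph{admissible} if $\sigma$
and $\kappa$ agree on $\Lambda_p$, and $\sigma_2$ and $\kappa_V$ agree on $\wt N$.

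\begin{lemma}\label{l:adm}
The following statements hold.
\begin{enumerate}
\item Every element of $K$ and every element of $K_p$ occurs in an admissible pair.
\item If $M\ne N$, then there is an admissible pair $(\sigma,1)$ such that
$\sigma_2$ multiplies the points over $M\setminus N$ by $t$.
\item If $\Lambda_V\ne N$, then there is an admissible pair $(\sigma,\kappa)$ such
that $\sigma_2=1$ and $\kappa_V$ multiplies the points of $G_2$ over
$\Lambda_V\setminus N$ by $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with an observation. Let $J\in\{M,N\}$, and suppose that $\sigma_2$
induces a transvection on $\wt J$. Then $J\ne e$, and $\sigma$ is trivial on $J$
but not on $\Lambda_2$. So $\rho=1$ and $\Lambda_2$ has rank $2$. Hence $M$ has
finite index in $\Lambda_p$. Therefore $\Lambda_p$ is cyclic and $\sigma$ is
trivial on it. Also, $\wt J$ has only one transvection, and its fixed points are
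those over~$J^2$.

(1) Each element of $K$ or $K_p$ occurs in a pair $(\sigma,\kappa)$ whose members
agree on $\Lambda_p$. Suppose that this pair is not admissible. By
Lemma~\ref{l:unique}, $K_2$ and $K_V$ induce the same group on $\wt N$. In this
group $\sigma_2$ and $\kappa_V$ differ by a transvection, which is induced by some
$\sigma'_2$ and by some $\kappa'_V$. By the observation, $\sigma'$ and $\kappa'$
are trivial on $\Lambda_p$. So both $(\sigma\sigma',\kappa)$ and
$(\sigma,\kappa\kappa')$ are admissible.

(2) The basic sets over $M\setminus N$ are $\grp t$-periodic by
Lemma~\ref{l:supp}. By (b), some $\sigma_2$ induces a transvection on $\wt M$. By
the observation, $\sigma$ is trivial on $\Lambda_p$ and $M^2$ has index $2$ in
$M$. Hence $N=M^2$, and $(\sigma,1)$ is as required.

(3) Apply (b) to $J=\Lambda_V$. The group of fixed points of $(K')^\circ$ lies in
$U_2\cap\wt J=\wt N\ne\wt J$. The group $(K')^\circ$ is cyclic by
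Lemma~\ref{l:K0}(1). So it is generated by a transvection whose fixed points form
$\wt N$. Choose $\kappa$ such that $\kappa_V$ induces this transvection. Then
$\kappa$ is trivial on $\Lambda_V$, and $\rho\ge1$. If $\Lambda_p$ has rank $\rho$,
take $\sigma=1$. Otherwise $\Lambda_p$ has rank $2$, and so $\Lambda_2$ has rank
$\rho$. Take any $\sigma$ that agrees with $\kappa$ on $\Lambda_p$. It is trivial on
$N$, hence on $\Lambda_2$, and so $\sigma_2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2p}]
Put $B=\Lambda_2\Lambda_V$, and let $(\sigma,\kappa)$ be admissible. Then $\sigma_2$
and $\kappa_V$ extend to a common automorphism $\beta$ of $\wt B$. Choose
$g_2\in\sym(G_2)$ and $g_p\in\sym(G_p)$ that fix $e$, induce $\sigma$ on $\Lambda$,
and satisfy
\[
g_2(xu)=g_2(x)\beta(u)\quad(u\in\wt B),\qquad
g_p(xu)=g_p(x)\kappa(u)\quad(u\in U_p).
\]
The value of $g_2$ at one point of each non-trivial coset of $\wt B$ can be chosen
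freely within $\grp t$. Likewise, the value of $g_p$ at one point of each
non-trivial coset of $U_p$ can be chosen freely within $P$.

The pair $(g_2,g_p)$ defines a permutation $g$ of $G$, and $g\in\aut(\cA)_e$. To
see this, let $z=xy^{-1}$ lie in a basic set $X$ over $\lambda$, and put
$z'=g(x)g(y)^{-1}$. By Lemma~\ref{l:supp} there are four cases.
\begin{enumerate}
\item[(i)] $\lambda\in\Lambda_V$. Then $X$ is a $K_V$-orbit and $z'=\kappa_V(z)$.
\item[(ii)] $\lambda\in\Lambda_p\setminus\Lambda_V$. Then $X$ is the preimage of a
$K_p$-orbit, and $z'=\kappa(z)$ in $G_p$.
\item[(iii)] $\lambda\in\Lambda_2\setminus\Lambda_p$. Then $X$ is the preimage of a
$K_2$-orbit, and $z'=\sigma_2(z)$ in $G_2$.
\item[(iv)] $\lambda\notin\Lambda_2\cup\Lambda_p$. Then $X$ is the preimage of a
$K$-orbit, and $z'=\sigma(z)$ in $\Lambda$.
\end{enumerate}
In each case $z'\in X$.

It remains to show that $\aut(\cA)_e$ is transitive on $X$. By
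Lemma~\ref{l:adm}(1), it is transitive on the orbit named in each case. In cases
(iii) and (iv), the free choice of $g_p$ shows that the orbit of $z$ contains $zP$.
This settles (i) and (iii). In case (ii) we still need an automorphism taking $z$
to $zt$, and in case (iv) one taking $z$ into $ztP$.

If $\lambda\notin B$, it is provided by the pair $(1,1)$ and the free choice of
$g_2$. Otherwise write $\lambda=\lambda_2\lambda_V$ with $\lambda_2\in\Lambda_2$
and $\lambda_V\in\Lambda_V$. In case (ii) we have $\lambda_2\in M\setminus N$, and
the pair from Lemma~\ref{l:adm}(2) takes $z$ to $zt$. In case (iv) we have
$\lambda_V\in\Lambda_V\setminus N$, and the pair from Lemma~\ref{l:adm}(3) takes
$z$ into $ztP$.
\end{proof}

\section{Non-schurian S-rings}\label{s:non}

\begin{theorem}\label{t:non}
None of the following groups is Schur:
\begin{enumerate}
\item $\Z^2\times\Z_p\times\Z_p$, where $p$ is a prime,
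\item $\Z^2\times T_1\times T_2$, where $T_1,T_2$ are cyclic of coprime orders at
least $3$,
\item $\Z^3\times\Z_{2p}$, where $p$ is an odd prime,
\item $\Z^2\times\Z_{2p^2}$, where $p$ is an odd prime.
\end{enumerate}
\end{theorem}

All cyclotomic S-rings used below satisfy $|K^\circ|\le2$. We apply
Lemma~\ref{l:normal} to them without further mention.

\begin{proof}
(1) We use additive notation, with $T=\mathbb F_p^2$. For $\lambda\in\Z^2$ define
$T_\lambda\le T$ as follows. Put $T_0=0$. If $\lambda$ is a non-zero multiple of
one of the vectors $(1,0)$, $(0,1)$, $(1,1)$, let $T_\lambda$ be the line in $T$
spanned by the same vector. Otherwise put $T_\lambda=T$. Then
$T_{-\lambda}=T_\lambda$ and $T_{\lambda+\mu}\le T_\lambda+T_\mu$. So the sets
$\{\lambda\}\times(s+T_\lambda)$ are the basic sets of an S-ring.

An automorphism fixing $0$ has the form
$(\lambda,s)\mapsto(\lambda,s+\delta(\lambda))$, where $\delta(0)=0$ and
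$\delta(\lambda+\mu)-\delta(\lambda)\in T_\mu$. Taking $\mu=(1,0)$ and $(0,1)$, we
get $\delta(i,j)=(a(i),b(j))$. Taking $\mu=(1,1)$, we get
$a(i+1)-a(i)=b(j+1)-b(j)$ for all $i,j$. So $\delta(i,j)=(ci,cj)$ for some
$c\in\mathbb F_p$. The point stabilizer thus has order at most $p$, whereas the
basic set over $(1,2)$ has $p^2$ elements.

\smallskip
(2) Write $G=G_1\times G_2$, where $G_i=\grp{x_i}\times T_i$. Let $K$ be the group
of order $4$ that inverts $x_1$ and $x_2$ independently. Let $\cA_1$ be the
generalized wreath product of $\cyc(\{\pm1\},T)$ and $\cyc(\{\pm1\},G_1)$ over
$T/T_2$. It is an S-ring over $G_1T_2$. Let $\cA_2$ be the generalized wreath
product of $\cyc(\{\pm1\},G_2)$ and $\cyc(K,\grp{x_1,x_2})$ over $G_2/T_2$. It is an
S-ring over $G/T_1$.

On $G_1T_2/T_1$ both S-rings have the basic sets $\{s^{\pm1}\}$, $s\in T_2$, and
$\{x_1^{\pm i}\}T_2$, $i\ne0$. Let $\cA$ be their generalized wreath product over
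this section. If $\cA$ is schurian, then some $f\in\aut(\cA)_e$ inverts $x_1$ and
fixes $x_2$ modulo $T$. It acts as $-1$ on $G_1T_2/T_2$ and as $1$ on $G_2T_1/T_1$.
But it acts on $T$ as $1$ or $-1$. This is impossible, since $|T_1|,|T_2|\ge3$.

\smallskip
For the last two parts, let $x,y,z$ be independent elements of infinite order, let
$t$ be an involution, and let $P=\grp c$ have order $p$. Define an automorphism
$\sigma$ of order $2$ by
\[
x\mapsto xt,\quad y\mapsto y^{-1},\quad z\mapsto z^{-1},\quad t\mapsto t,\quad
c\mapsto c^{-1}.
\]
Put $U=\grp{x,y,t,c}$ and $V=\grp{x,t,c}$. Let $\cA_1$ be the generalized wreath
product of $\cyc(\grp\sigma,V)$ and $\cyc(\grp\sigma,U/\grp t)$ over $V/\grp t$. Its
basic sets on $U/P$ are
\begin{equation}\label{e:sets}
\{x^{2i}\},\quad\{x^{2i}t\},\quad x^{2i+1}\grp t,\quad
\{x^iy^{\pm j}\}\grp t\ \ (j\ne0).
\end{equation}
Moreover,
\begin{equation}\label{e:fix}
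\text{if $f\in\aut(\cA_1)_e$ is trivial on $U/\grp{t,c}$, then $f(x)=x$.}
\end{equation}
Indeed, such an $f$ does not act as $\sigma$ on $U/\grp t$, so it is trivial there.
Then it does not act as $\sigma$ on $V$, so it is trivial on $V$.

\smallskip
(3) Let $G=\grp{x,y,z,t,c}$ and $D=\grp{x^2,z,t}\le G/P$. Let $\cA_2$ be the
generalized wreath product of $\cyc(\grp\sigma,D)$ and $\cyc(\grp\sigma,G/T)$ over
$D/\grp t$. Its basic sets on $U/P$ are those in \eqref{e:sets}. Let $\cA$ be the
generalized wreath product of $\cA_1$ and $\cA_2$ over $U/P$. Then
$\{xz^{\pm1}\}T$ is a basic set of $\cA$.

Suppose that $f\in\aut(\cA)_e$ takes $xz$ to $xzt$. Then $f$ is trivial on $G/T$, so
$f(x)=x$ by \eqref{e:fix}. The automorphism $f_x$ is also trivial on $G/T$, and
hence on $D$. So $f(xz)=f(x)f_x(z)\in xzP$, a contradiction.

\smallskip
(4) Let $G=\grp{x,y,t,d}$, where $d^p=c$, and let $D=\grp{x,t,d}/P$. Define
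automorphisms $\mu$ and $\nu$ of $G/P$ as follows: $\mu$ takes $x$ to $xt$, inverts
$d$ and fixes $y$, while $\nu$ inverts $y$ and fixes $x$ and $d$. Let $\cA_2$ be the
generalized wreath product of $\cyc(\grp\mu,D)$ and
$\cyc(\grp{\mu,\nu},G/\grp{t,c})$ over $D/\grp t$. Again its basic sets on $U/P$ are
those in \eqref{e:sets}. Let $\cA$ be the generalized wreath product of $\cA_1$ and
$\cA_2$ over $U/P$. The elements $yd$ and $yd^{-1}$ lie in the same basic set of
$\cA$.

Suppose that $f\in\aut(\cA)_e$ takes $yd$ to $yd^{-1}$. Then $f$ acts as $\mu$ on
$G/\grp{t,c}$. So it is trivial on $U/\grp{t,c}$, and $f(x)=x$ by \eqref{e:fix}. On
the other hand, $f$ must act as $\mu$ on $D$, so $f(x)\in xtP$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:main} and Corollary~\ref{c:loc}}\label{s:end}

\begin{lemma}\label{l:up}
Let $s\le r$ and $T_1\le T$. If $\Z^s\times T_1$ is not Schur, then neither is
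$\Z^r\times T$.
\end{lemma}
\begin{proof}
Let $\cA_1$ be a non-schurian S-ring over $U=\Z^s\times T_1$. By
Lemma~\ref{l:schur}, $T_1$ is an $\cA_1$-group. Let $\cA_2$ be the tensor product of
$(\cA_1)_{U/T_1}$ and the group algebra of $\Z^{r-s}\times(T/T_1)$. The generalized
wreath product of $\cA_1$ and $\cA_2$ over $U/T_1$ restricts to $\cA_1$ on $U$. So
it is not schurian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Sufficiency follows from Theorems~\ref{t:pk} and~\ref{t:2p}. Conversely, let
$\Z^r\times T$ be Schur, where $r\ge2$. We combine Lemma~\ref{l:up} with the four
parts of Theorem~\ref{t:non}. By part~(1), $T$ is cyclic. By part~(2), $|T|$ is a
prime power or equals $2p^k$ with $p$ odd and $k\ge1$. In the latter case, $k=1$ by
part~(4) and $r=2$ by part~(3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:loc}]
Let $\cA$ be an S-ring over such a group, and let $x,x'$ lie in the same basic set.
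The finitely generated $\cA$-groups $H$ containing $x$ form a directed family whose
union is the whole group. By Theorem~\ref{t:pk}, for each $H$ the set of
$f\in\aut(\cA_H)_e$ with $f(x)=x'$ is non-empty. It is closed in the compact group
$\prod_{X\in\cS(\cA_H)}\sym(X)$. Hence the inverse limit of these sets under
restriction is non-empty. Any element of it belongs to $\aut(\cA)_e$ and takes $x$
to $x'$.
\end{proof}

\end{document}
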